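# A DIRECT PROOF OF THE DU TOIT–PESKIR THEOREM ON PREDICTING THE MAXIMUM

Claude

*Autonomous unpublished manuscript*

Let $B^\mu$ be a Brownian motion with drift $\mu\in\mathbb R$, and let $S^\mu$ be its running maximum. Stopping $B^\mu$ nearest to $S_T^\mu$ in mean square amounts to solving

$$V=\inf_{0\le\tau\le T}\mathsf E(B^\mu_\tau-S^\mu_T)^2$$

over stopping times $\tau$. By a theorem of du Toit and Peskir [*Ann. Probab.* **35** (2007) 340–365], one should stop when $S^\mu-B^\mu$ first lies between two continuous boundaries if $\mu>0$, or above a single one if $\mu\le0$. The boundaries are the unique solution of a system of Volterra equations, and they determine $V$ explicitly. We prove this theorem without smooth fit, normal reflection, parabolic regularity theory or local time-space calculus. No derivative of the value function is taken. For $\mu<0$ the theorem also asserts that the boundary changes direction at most once. The original paper omits the proof of this assertion, and we supply one by comparison with explicit solutions whose free boundary is flat.

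**1. Introduction.** In an optimal prediction problem, the loss from stopping depends on a part of the path that has not yet been observed. The discrete-time theory grew out of the best choice problem (see [10]). For Brownian motion without drift, the problem of stopping near the ultimate maximum was solved by a time change in [11], and other loss functions were treated in [15].

Du Toit and Peskir [6] introduced a drift and studied

$$V=\inf_{0\le\tau\le T}\mathsf E(B^\mu_\tau-S^\mu_T)^2.\tag{1.1}$$

They found that the optimal stopping time is

$$\tau_*=\inf\{t_*\le t\le T\mid b_1(t)\le S^\mu_t-B^\mu_t\le b_2(t)\},\tag{1.2}$$

with $\inf\emptyset=T$, where $t_*=0$ and $b_2\equiv\infty$ if $\mu\le0$. Their proof establishes interior regularity, smooth fit and normal reflection for the value function. It then checks the hypotheses of the change-of-variable formula with local time on curves [16], which yields the integral equations. To our knowledge this is the only proof available (see also [18], Chapter VIII, and [7] for the same method in a related problem).

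The purpose of this paper is to reach the full theorem by a more elementary route. Three observations are used.

- The rate $H$ at which waiting changes the expected loss has the short form (2.6). Its monotonicity properties can be read off from this form.
- The difference quotients of the value function along the transition semigroup are squeezed between two integrals of $H$. Integrating them gives the Volterra equations (Lemma 2.3). This replaces all of the regularity theory listed above.
- One quadratic barrier (Lemma 2.2) gives the finiteness, terminal values and left-continuity of the boundaries.

These suffice when $\mu\ge0$. The case $\mu\le0$ is described in [6] as analogous and is not written out. For $\mu<0$, however, $H$ is no longer monotone in time, and the "hump" shape of $b_1$ requires a new argument. Section 3 and Step 3 of the main proof provide it.

Several ideas come from earlier work. The reduction to a Markov problem and the monotonicity argument of Step 1 are those of [6], and (2.6) for $\mu=0$ appears in [11]. The difference quotients are Meyer's approximate Laplacians [14]. Other approaches to such representations without local time on curves can be found in [3, 12]. The barrier is the familiar nondegeneracy argument for obstacle problems [4]. The uniqueness proof is Peskir's [17], in the martingale form of [5, 6], shortened by a connectedness argument. Following curves on which a solution keeps its sign is Sturm's method [2, 9], which was applied to free boundaries in [1, 8]. The comparison functions of Section 3 and their use here appear to be new. No result of [6] is assumed.

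**2. The optimal prediction problem.** 1. Let $B$ be a standard Brownian motion, and put $B_t^\mu=B_t+\mu t$ and $S^\mu_t=\max_{s\le t}B_s^\mu$. Stopping times refer to the augmented filtration of $B$. The words *increasing* and *decreasing* are meant in the weak sense. For $x\ge0$ set

$$X_s=X_s^x=x\vee S_s^\mu-B_s^\mu=x-B_s^\mu+\ell_s,\qquad \ell_s=(S_s^\mu-x)^+.\tag{2.1}$$

This is Skorokhod's construction of Brownian motion with drift $-\mu$ reflected at zero. Thus $X$ is a continuous strong Markov process, and $\ell$ grows only when $X=0$. The map $x\mapsto X^x_s$ is increasing and continuous. For $s>0$ the law of $X_s$ has a density, because that of $(B^\mu_s,S^\mu_s)$ does. Given $p=(t,x)$, we write $\mathsf E_p$ for expectations involving $Z_s=(t+s,X_s^x)$.

Define

$$G(t,x)=\mathsf E(x\vee S^\mu_{T-t})^2,\qquad V(t,x)=\inf_{0\le\tau\le T-t}\mathsf E_{t,x}G(Z_\tau).\tag{2.2}$$

Since $S_T^\mu-B_\tau^\mu=X^0_\tau\vee\max_{s\le T-\tau}(B^\mu_{\tau+s}-B_\tau^\mu)$, the strong Markov property gives $\mathsf E(B^\mu_\tau-S_T^\mu)^2=\mathsf E_{0,0}G(Z_\tau)$. Hence (1.1) is the problem (2.2) at $(0,0)$.

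2. Let $\mathbb L=\partial_t-\mu\partial_x+\frac12\partial_{xx}$, and put

$$R(t,x)=\mathsf P(S^\mu_{T-t}>x),\qquad A(t,x)=\mathsf E(S^\mu_{T-t}-x)^+=\int_x^\infty R(t,y)\,dy.$$

For $r=T-t>0$ write $\alpha=(x-\mu r)/\sqrt r$ and $\beta=(x+\mu r)/\sqrt r$. With $\Phi$ and $\varphi$ the standard normal distribution function and density, the classical law of the maximum (see [13]) is

$$R(t,x)=\Phi(-\alpha)+e^{2\mu x}\Phi(-\beta).\tag{2.3}$$

Differentiating, and using $e^{2\mu x}\varphi(\beta)=\varphi(\alpha)$, we get

$$R_t=-x\,r^{-3/2}\varphi(\alpha),\qquad \mathbb LR=0.\tag{2.4}$$

Because $R$ has Gaussian tails, $\mathbb L$ also annihilates $A$ and $\int_x^\infty A\,dy$. Squaring $x\vee S=x+(S-x)^+$ gives

$$G=x^2+2xA+2\int_x^\infty A\,dy,\qquad G_x=2x(1-R).\tag{2.5}$$

Therefore $H:=\mathbb LG$ equals $1-2\mu x+2(A_x-\mu A)$, that is,

$$H(t,x)=1-2\,\mathsf P(S^\mu_{T-t}>x)-2\mu\,\mathsf E(x\vee S^\mu_{T-t}).\tag{2.6}$$

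We use (2.6) also at $t=T$, where it reads $H(T,x)=1-2\mu x$. The function $H$ has at most linear growth and is continuous except at $(T,0)$.

LEMMA 2.1. *We have $H(t,0)<0$ for $t<T$. Moreover:*

(i) *If $\mu\ge0$ and $x>0$, then $t\mapsto H(t,x)$ is strictly increasing.*

(ii) *If $\mu\le0$, then $H\ge1-2R$, and $H_x>0$ for $t<T$.*

(iii) *If $\mu>0$, then $x\mapsto H(t,x)$ is first strictly increasing, on a possibly empty interval, and then strictly decreasing.*

PROOF. We have $H(t,0)=-1-2\mu\mathsf ES^\mu_{T-t}$. This is negative also for $\mu<0$, since then $\mathsf ES^\mu_{T-t}<\mathsf ES^\mu_\infty=1/(2|\mu|)$. Claim (i) and the first part of (ii) are immediate from (2.6). By (2.3) and the identity $\Phi(y)=\varphi(y)\int_0^\infty e^{y\eta-\eta^2/2}d\eta$,

$$
\begin{aligned}
H_x&=4r^{-1/2}\varphi(\alpha)-2\mu\big(\Phi(\alpha)+e^{2\mu x}\Phi(-\beta)\big)\\
&=4\varphi(\alpha)\Big(r^{-1/2}-\mu\int_0^\infty e^{-\eta^2/2-\mu\sqrt r\,\eta}\cosh(x\eta/\sqrt r)\,d\eta\Big).
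\end{aligned}
$$

The last bracket is positive if $\mu\le0$. It decreases strictly to $-\infty$ in $x$ if $\mu>0$. $\square$

It follows that $\{x\mid H(t,x)\ge0\}$ is an interval, possibly empty when $\mu>0$, with $H>0$ in its interior. As in [6], its endpoints are denoted by $\gamma_1(t)\le\gamma_2(t)$. We have $\gamma_1(T)=0$. Also $\gamma_2(T)=1/(2\mu)$ if $\mu>0$, while $\gamma_2\equiv\infty$ if $\mu\le0$.

3. Since $G_x(t,0)=0$, Itô's formula and (2.1) give

$$\mathsf E_pG(Z_\tau)=G(p)+\mathsf E_p\int_0^\tau H(Z_s)\,ds\tag{2.7}$$

for $\tau\le T-t$. We shall work with the advantage of waiting,

$$u(p):=G(p)-V(p)=\sup_{0\le\tau\le T-t}\mathsf E_p\Big(-\int_0^\tau H(Z_s)\,ds\Big)\ge0.\tag{2.8}$$

Set $u=H=0$ for $t>T$. The supremum may then be taken over all $\tau\le T$, so

$$|u(t,x)-u(t',x')|\le\mathsf E\int_0^T|H(t+s,X^x_s)-H(t'+s,X^{x'}_s)|\,ds.$$

By dominated convergence $u$ is continuous, and it clearly has at most linear growth. In $[0,T]\times[0,\infty)$ let $C=\{u>0\}$ and $D=\{u=0\}$. The set $D$ is closed and contains the line $t=T$. Let $\tau_D$ be the first entry time of $Z$ into $D$.

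The only result we need from optimal stopping theory is the following ([18], Chapter I, Section 2). For a continuous strong Markov process on a finite horizon, with $G$ and $V$ continuous and $\mathsf E_p\sup_s|G(Z_s)|<\infty$, the time $\tau_D$ is optimal, and $V(Z_s)$ is a submartingale which is a martingale up to $\tau_D$. In view of (2.7), this gives, for bounded stopping times $\sigma$,

$$u(p)\ge\mathsf E_p\Big(u(Z_\sigma)-\int_0^\sigma H(Z_s)\,ds\Big),\quad\text{with equality if }\sigma\le\tau_D.\tag{2.9}$$

If $t<T$ and $H(p)<0$, then waiting for a short time in (2.8) shows that $u(p)>0$. Hence

$$H\ge0\quad\text{on }D\cap\{t<T\}.\tag{2.10}$$

4. The next lemma is our means of showing that a point belongs to $D$.

LEMMA 2.2. *Let $\Pi=[t,t']\times[x-\delta,x+\delta]$ with $t<t'\le T$ and $0<\delta<x$. Suppose that*

$$H\ge m>0\quad\text{and}\quad u\le\frac{m\delta^2}{1+2|\mu|\delta}\quad\text{on }\Pi,$$

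*and that $u(t',\cdot)=0$ on $[x-\delta,x+\delta]$. Then $(t,x)\in D$.*

*In particular, if $t'>0$, $H(t',x)>0$ and $u(t',\cdot)$ vanishes near $x>0$, then $(t,x)\in D$ for all $t<t'$ close enough to $t'$.*

PROOF. The function $\psi(y)=m(y-x)^2/(1+2|\mu|\delta)$ satisfies $\mathbb L\psi\le m$ on $\Pi$. Let $\sigma$ be the minimum of $\tau_D$, $t'-t$ and the first time that $|X-x|=\delta$. Then $u(Z_\sigma)\le\psi(X_\sigma)$, so (2.9) and Itô's formula yield

$$u(t,x)\le\mathsf E_{t,x}\big(\psi(X_\sigma)-m\sigma\big)\le\psi(x)=0.$$

The second assertion follows from the continuity of $H$ and $u$, by choosing first $\delta$ and then $t'-t$ small. $\square$

5. The integral equations will come from the following identity.

LEMMA 2.3. *If $\partial D$ has Lebesgue measure zero, then*

$$u(p)=-\mathsf E_p\int_0^{T-t}(H1_C)(Z_s)\,ds.\tag{2.11}$$

PROOF. Write $Q_hf(p)=\mathsf E_pf(Z_h)$. Apply (2.9) with $\sigma=h\wedge\tau_D$ and with $\sigma=h$. Since $u(Z_{h\wedge\tau_D})\le u(Z_h)$, we obtain

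$$\mathsf E_p\int_0^{h\wedge\tau_D}H(Z_s)\,ds\le Q_hu(p)-u(p)\le\mathsf E_p\int_0^hH(Z_s)\,ds.$$

Thus $f_h=(Q_hu-u)/h$ is bounded by a constant multiple of $1+x$, uniformly in $h\le1$. On $C$ we have $\tau_D>0$, so $f_h\to H$ as $h\downarrow0$. In the interior of $D$ we have $f_h\to0$, because $u$ vanishes nearby, has linear growth, and $X_h-x$ has Gaussian tails. So $f_h\to H1_C$ almost everywhere.

As $Q_su(p)=0$ for $s\ge T-t$, the semigroup property gives

$$\int_0^{T-t}Q_sf_h(p)\,ds=-\frac1h\int_0^hQ_su(p)\,ds.$$

The right side tends to $-u(p)$. Since $X_s$ has a density, dominated convergence on the left side proves (2.11). $\square$

By the strong Markov property, (2.11) implies that for all stopping times $\sigma\le T-t$,

$$u(p)=\mathsf E_p\Big(u(Z_\sigma)-\int_0^\sigma(H1_C)(Z_s)\,ds\Big).\tag{2.12}$$

**3. The free-boundary problem.** This section is needed only for negative drift. Throughout it, $\nu=-\mu>0$.

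1. In terms of $u$, the free-boundary problem of [6] asks that $\mathbb Lu=H$ below the boundary, that $u=u_x=0$ on it, and that $u_x(t,0)=0$. We shall not verify these conditions. Instead we prescribe a flat boundary $x=a$, solve the first two conditions exactly, and examine the error in the third.

Fix $a>0$. For $0\le x\le\xi\le a$ put

$$f_\xi(t,y)=2A(t,y)+2\xi+1/\nu,\qquad F(t,x,\xi)=e^{2\nu(\xi-x)}f_\xi(t,2\xi-x)-f_\xi(t,x).$$

Define

$$U(t,x)=\int_x^aF(t,x,\xi)\,d\xi\quad(x\le a),\qquad U(t,x)=0\quad(x\ge a).\tag{3.1}$$

The function $U$ is continuous on $[0,T]\times[0,\infty)$ and smooth on $[0,T)\times[0,a]$, and $U_x$ is bounded. Set $g(t)=-U_x(t,0)$ for $t<T$.

LEMMA 3.1. *The function $U$ has the following properties.*

(i) *On $[0,T)\times[0,a]$ we have $\mathbb LU=H$, with $U=U_x=0$ at $x=a$.*

(ii) *If $x<a$ and $H(t,x)\ge0$, then $U(t,x)>0$.*

(iii) *If $t<T$ and $H(t,a)=0$, then $U(t,x)<0$ for all $x<a$ close enough to $a$.*

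(iv) *The set $\{t\in[0,T)\mid g(t)<0\}$ is an interval, possibly empty.*

PROOF. Let a prime on $f_\xi$ denote the space derivative. By (2.6),

$$(f_\xi'+\nu f_\xi)(t,y)=H(t,y)+2\nu(\xi-y).\tag{3.2}$$

(i) We have $\mathbb Lf_\xi=0$, and the reflection $f(t,x)\mapsto e^{2\nu(\xi-x)}f(t,2\xi-x)$ commutes with $\mathbb L$. Hence $\mathbb LF=0$ for each $\xi$. At $\xi=x$ we have $F=0$ and, by (3.2), $F_x=-2H$. Differentiating (3.1) therefore gives $U_x=\int_x^aF_x\,d\xi$ and $\mathbb LU=-\frac12F_x|_{\xi=x}=H$.

(ii) The strong Markov property at the passage time of $y$ gives

$$R(t,y+\eta)\le R(t,y)\,\mathsf P(S^\mu_\infty>\eta)=e^{-2\nu\eta}R(t,y).$$

Thus $-R_y\ge2\nu R$, and so $H(t,y)-2\nu y=1-2R+2\nu A$ is increasing in $y$. By (3.2),

$$F(t,x,\xi)=\int_x^{2\xi-x}e^{\nu(y-x)}\big(H(t,y)+2\nu(\xi-y)\big)\,dy.$$

The bracket is at least $H(t,x)+2\nu(\xi-x)$, which is positive for $\xi>x$.

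(iii) On the line $x=a$ the functions $U$, $U_x$, $U_t$ and $U_{tx}$ vanish. The equation in (i) and its $x$-derivative then give $U_{xx}(t,a-)=2H(t,a)=0$ and $U_{xxx}(t,a-)=2H_x(t,a)>0$. The claim follows from Taylor's formula.

(iv) Since $f_\xi'(t,0)=-2$, there is a constant $c$ such that

$$g(t)=-\int_0^aF_x(t,0,\xi)\,d\xi=c+\int_0^{2a}e^{\nu y}(2\nu A-R)(t,y)\,dy=c+\int_0^\infty k(y)R(t,y)\,dy.$$

Here, by Fubini's theorem, $k(y)=e^{\nu y}-2$ for $y<2a$ and $k(y)=2(e^{2\nu a}-1)$ for $y\ge2a$. The function $k$ is negative below $y_0=\min(2a,\nu^{-1}\log2)$ and positive above it. By (2.4), $g'(t)$ is a positive multiple of

$$-\int_0^\infty k(y)\,y\,e^{-\nu y}\exp\Big(\frac{y_0^2-y^2}{2(T-t)}\Big)\,dy.$$

This expression is increasing in $t$, as one sees separately for $y<y_0$ and $y>y_0$. So $g'$ can change sign only from negative to positive, which proves (iv). $\square$

2. The function $U$ is $C^1$ for $t<T$, and $U_{xx}$ is continuous apart from a bounded jump across $x=a$. Since $X$ spends zero time at $a$, Itô's formula extends to $U$ by mollification. Subtracting it from (2.9), we find that $W=u-U$ satisfies

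$$W(p)\ge\mathsf E_p\Big(W(Z_\sigma)-\int_0^\sigma H(Z_s)I(X_s\ge a)\,ds-\int_0^\sigma g(t+s)\,d\ell_s\Big)\tag{3.3}$$

for all stopping times $\sigma\le T-t$, with equality if $\sigma\le\tau_D$. By (2.10), the positivity of $H(T,\cdot)$ and Lemma 3.1(ii), we also have

$$W\le0\ \text{ on }D,\qquad W\ge0\ \text{ on }\{x\ge a\}.\tag{3.4}$$

**4. The result and proof.** 1. The statement uses the functions

$$
\begin{aligned}
J(t,x)&=\mathsf E\,G(T,X^x_{T-t}),\\
K(t,x,t+s,y,z)&=\mathsf E\big(H(t+s,X^x_s)\,I(y<X^x_s<z)\big),\\
L(t,x,t+s,y)&=K(t,x,t+s,y,\infty).
\end{aligned}
$$

By (2.1), each is an explicit integral against the joint density of $B^\mu$ and $S^\mu$.

2. The following is Theorem 4.1 of [6]. Uniqueness is stated in a larger class, since competing solutions need not be monotone or piecewise monotone.

THEOREM 4.1. *The problems* (1.1) *and* (2.2) *are solved as follows.*

1. *The case $\mu>0$. There exist $t_*\in[0,T)$ and continuous functions $b_1,b_2$ on $[t_*,T]$ such that*

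$$D\cap\{t<T\}=\{(t,x)\mid t_*\le t<T,\ b_1(t)\le x\le b_2(t)\}.$$

*The function $b_1$ is decreasing with $b_1(T)=0$, and $b_2$ is increasing with $b_2(T)=1/(2\mu)$. We have $\gamma_1\le b_1<b_2\le\gamma_2$ on $(t_*,T]$, and $b_1(t_*)=b_2(t_*)$ if $t_*>0$. For $i=1,2$ and $t\in[t_*,T]$,*

$$J(t,b_i(t))=G(t,b_i(t))+\int_0^{T-t}K\big(t,b_i(t),t+s,b_1(t+s),b_2(t+s)\big)\,ds.\tag{4.1}$$

*If a continuous pair $c_1,c_2$ solves this system on some $[t_0,T]$ with $0\le t_0<T$, and $\gamma_1\le c_1<c_2\le\gamma_2$ on $(t_0,T]$, then $t_0\ge t_*$ and $c_i=b_i$ on $[t_0,T]$. For all $(t,x)\in[0,T]\times[0,\infty)$,*

$$V(t,x)=J(t,x)-\int_0^{T-t}K\big(t,x,t+s,b_1(t+s),b_2(t+s)\big)\,ds,\tag{4.2}$$

*where the integrand is zero when $t+s<t_*$.*

2. *The case $\mu\le0$. There is a continuous function $b_1\ge\gamma_1$ on $[0,T]$, with $b_1(T)=0$, such that $D=\{(t,x)\mid x\ge b_1(t)\}$. It is increasing on $[0,z_*)$ and decreasing on $[z_*,T]$ for some $z_*\in[0,T)$, with $z_*=0$ if $\mu=0$. It is the only continuous function above or equal to $\gamma_1$ that solves*

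$$J(t,b_1(t))=G(t,b_1(t))+\int_0^{T-t}L\big(t,b_1(t),t+s,b_1(t+s)\big)\,ds\tag{4.3}$$

*on $[0,T]$. For all $(t,x)\in[0,T]\times[0,\infty)$,*

$$V(t,x)=J(t,x)-\int_0^{T-t}L\big(t,x,t+s,b_1(t+s)\big)\,ds.\tag{4.4}$$

*In both cases $\tau_D$ is optimal in* (2.2), *the time $\tau_*$ of* (1.2) *is optimal in* (1.1), *and $V=V(0,0)$. Here $t_*=0$ and $b_2\equiv\infty$ when $\mu\le0$.*

PROOF. The final assertions follow from Section 2 once $D$ has been identified. Write $D_t=\{x\mid(t,x)\in D\}$. The rest of the proof has six steps.

1. *We find the shape of $D$ for $\mu>0$.* By Lemma 2.1(i) and (2.8), $u$ is decreasing in $t$, so $D_t$ grows with $t$. By (2.10) and Lemma 2.1,

$$D_t\subseteq[\gamma_1(t),\gamma_2(t)]\subseteq(0,1/(2\mu)]\qquad(t<T).$$

Suppose that $x_1<x<x_2$ with $x_1,x_2\in D_t$. Started at $(t,x)$, the process $Z$ stays in $[t,T]\times[x_1,x_2]$ until $\tau_D$. As $H\ge0$ on this rectangle, (2.9) gives $u(t,x)=0$. So each nonempty $D_t$ with $t<T$ is an interval $[b_1(t),b_2(t)]$, where $b_1$ is decreasing and $b_2$ is increasing.

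By Lemma 2.2 with $t'=T$, each $x\in(0,1/(2\mu))$ belongs to $D_t$ for $t$ near $T$. Thus $t_*=\inf\{t\mid D_t\ne\emptyset\}$ is less than $T$, and $D_{t_*}\neq\emptyset$ because $D$ is closed. Also $b_1(T-)=0$ and $b_2(T-)=1/(2\mu)$. We take these limits as the values at $T$.

2. *We find the shape of $D$ for $\mu\le0$.* Now $H$ is increasing in $x$, so $u$ is decreasing in $x$. Lemma 2.1(ii) gives $H\ge-1$, whence $u\le T$. It also gives an $x_1>0$ such that $H\ge1/2$ for $x\ge x_1$.

Choose $\delta$ so large that $\delta^2/(2+4|\mu|\delta)\ge T$. Lemma 2.2 with $t'=T$ and $m=1/2$ shows that $x_1+\delta\in D_t$ for every $t$. Therefore $D_t=[b_1(t),\infty)$, where $b_1$ is bounded, $b_1(T)=0$, and $b_1\ge\gamma_1>0$ on $[0,T)$. If $\mu=0$, then $b_1$ is decreasing as in Step 1, and we put $z_*=0$.

3. *We show that $b_1$ changes direction at most once when $\mu<0$.* It suffices to prove that

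$$b_1(t_2)\ge b_1(t_1)\wedge b_1(t_3)\quad\text{whenever }t_1<t_2<t_3.\tag{4.5}$$

Indeed, let $z_*$ be a limit point of a maximizing sequence for $b_1$. Then (4.5) implies that $b_1$ is increasing on $[0,z_*)$ and decreasing on $(z_*,T]$.

Suppose that (4.5) fails. Choose $a$ with $b_1(t_2)<a<b_1(t_1)\wedge b_1(t_3)$, and take $U$, $g$ and $W$ from Section 3. We shall construct a curve on which $W<0$, and show that it cuts off one of two points where $W>0$.

*The two points.* We have $H(t_2,a)>0$ and $H(T,a)>0$. If $H(\cdot,a)$ vanishes in $[t_1,t_2]$, replace $t_1$ by its last zero there. If it vanishes in $[t_3,T]$, replace $t_3$ by its last zero there. Then still $t_1<t_2<t_3<T$, and

$$H\ge0\quad\text{on }\big([t_1,t_2]\cup[t_3,T]\big)\times[a,\infty).\tag{4.6}$$

For $i=1,3$ we have $W(t_i,x)>0$ for all $x<a$ close enough to $a$. This follows from Lemma 3.1(iii) if $t_i$ was replaced, and from $u(t_i,a)>0=U(t_i,a)$ if it was not.

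*The curve.* Start $Z$ at $p_2=(t_2,b_1(t_2))$, where $W(p_2)<0$ by Lemma 3.1(ii). Let $\sigma$ be the first time that $W(Z)\ge0$ or that $Z$ reaches the closed set

$$\Gamma=\{(t,0)\mid t<T,\ g(t)\ge0\}\cup\{t=T\}.$$

Before $\sigma$ we have $X<a$ by (3.4), and $\ell$ grows only where $g<0$. So (3.3) gives $\mathsf E_{p_2}W(Z_\sigma)\le W(p_2)<0$. Some sample path therefore reaches $\Gamma$ with $W$ negative throughout. This path is the graph of a continuous function $\omega:[t_2,t_4]\to[0,a)$ such that

$$\omega(t_2)=b_1(t_2),\qquad(t_4,\omega(t_4))\in\Gamma,\qquad W<0\text{ on the graph of }\omega.$$

By Lemma 3.1(iv), at least one of the following holds:

- (A) $t_4<T$, $\omega(t_4)=0$ and $g\ge0$ on $[0,t_4]$;
- (B) $g\ge0$ on $[t_4,T)$, which includes the case $t_4=T$.

*The contradiction.* In case (A) take $p=(t_1,x)$ with $W(p)>0$. In case (B) take $p=(t_3,x)$ with $W(p)>0$, and with $x>\omega(t_3)$ if $t_3\le t_4$. Start $Z$ at $p$, and now let $\sigma$ be the first time that $W(Z)=0$. By (3.4) we have $\sigma\le\tau_D$. Up to $\sigma$, the process cannot meet the graph of $\omega$.

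In case (A), a path that is still running at time $t_2$ lies in $C$, hence below $\omega(t_2)$. It remains below $\omega$, and so it stops before $t_4$. Thus it sees only $g\ge0$, and it can have $X\ge a$ only at times in $[t_1,t_2]$.

In case (B), the path remains above $\omega$ at all times up to $t_4$. So $\ell$ grows only after $t_4$, where $g\ge0$. The whole run takes place during $[t_3,T]$.

In either case (4.6) shows that both integrals in (3.3) are nonnegative. Equality holds in (3.3), so $W(p)\le\mathsf E_pW(Z_\sigma)=0$. This contradiction proves (4.5).

4. *We derive the representations and the integral equations.* By Steps 1–3 the boundaries are piecewise monotone. Hence $\partial D$ has measure zero, and Lemma 2.3 applies. By (2.7) we have $J(p)=G(p)+\mathsf E_p\int_0^{T-t}H(Z_s)\,ds$, so

$$V(p)=G(p)-u(p)=J(p)-\mathsf E_p\int_0^{T-t}(H1_D)(Z_s)\,ds.$$

This is (4.2) or (4.4). Setting $x=b_i(t)$, where $V=G$, gives (4.1) or (4.3).

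5. *We prove that the boundaries are distinct and continuous.* Let $\mu>0$, and suppose that $b_1(t_1)=b_2(t_1)=x$ for some $t_1\in(t_*,T)$. Then $D\cap\{t\le t_1\}$ is the segment $[t_*,t_1]\times\{x\}$, in which $Z$ spends zero time. Put $h=(t_1-t_*)/2$. By (2.12), the monotonicity of $u$ and Lemma 2.1(i),

$$
\begin{aligned}
u(t_*,x)&=\mathsf E\Big(u(t_*+h,X^x_h)-\int_0^hH(t_*+s,X^x_s)\,ds\Big)\\
&>\mathsf E\Big(u(t_*+2h,X^x_h)-\int_0^hH(t_*+h+s,X^x_s)\,ds\Big)=u(t_*+h,x).
\end{aligned}
$$

This is impossible, since both ends are zero. Thus $b_1<b_2$ on $(t_*,T]$.

The boundaries are right-continuous because they are monotone and $D$ is closed. By Lemma 2.2, if $0<t<T$, every interior point of $D_t$ belongs to $D_s$ for $s<t$ near $t$. This gives left-continuity on $(t_*,T)$. It also forces $b_1(t_*)=b_2(t_*)$ if $t_*>0$.

Now let $\mu\le0$. Closedness of $D$ gives $b_1(t)\le b_1(t\pm)$, and Lemma 2.2 gives $b_1(t-)\le b_1(t)$ on $(0,T]$. Suppose that $x=b_1(t)<b_1(t+)$. Choose $h>0$ and $\delta\in(0,x)$ such that $b_1>x+2\delta$ on $(t,t+h]$. Let $\sigma$ be the minimum of $h$ and the first time that $|X^x-x|=\delta$.

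Up to $\sigma$ we have $X^{x+\delta}=X^x+\delta$, and both paths lie in $C$ at positive times. Apply (2.12) to each of them. As $u$ is decreasing and $H$ is strictly increasing in space, we get $u(t,x)>u(t,x+\delta)$. Again both sides are zero, so $b_1$ is continuous. It is therefore decreasing on $[z_*,T]$, and $z_*<T$ because $b_1(z_*)=\sup b_1>0=b_1(T)$.

6. *We prove uniqueness.* Let $c_1,c_2$ be a solution of the stated kind. When $\mu\le0$ take $t_0=0$ and $c_2\equiv\infty$, and disregard the graph of $c_2$. For $t>t_0$ define

$$\Delta=\{(t,x)\mid t_0<t<T,\ c_1(t)\le x\le c_2(t)\},\qquad v(p)=-\mathsf E_p\int_0^{T-t}(H1_{\Delta^c})(Z_s)\,ds.$$

By (2.7), the integral equations say that $v=0$ on the graphs of $c_1$ and $c_2$. Also $v=0$ at $t=T$. By the strong Markov property, $v$ satisfies (2.12) with $\Delta^c$ in place of $C$.

Stopping that identity at the graphs or at time $T$ shows that $v=0$ on $\Delta$. Stopping it at the first entry time $\sigma$ into $\Delta\cup\{t=T\}$ then shows that $v(p)=-\mathsf E_p\int_0^\sigma H(Z_s)\,ds\le u(p)$. So $w=u-v$ is nonnegative, and for all stopping times $\sigma\le T-t$,

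$$w(p)=\mathsf E_p\Big(w(Z_\sigma)+\int_0^\sigma\big(H(1_D-1_\Delta)\big)(Z_s)\,ds\Big).\tag{4.7}$$

Consider the set

$$O=\{(t,x)\mid t_0\vee t_*<t<T,\ b_1(t)<x<b_2(t)\}.$$

It is open and connected by Step 5, and $H>0$ on it. Suppose that a point $p=(t,x)\in O$ lies on the graph of $c_1$ or $c_2$. Then $w(p)=0$. Let $\sigma$ be the exit time from a small rectangle $[t,t+h]\times[x-\delta,x+\delta]\subset O$. By (4.7),

$$\mathsf E_p\int_0^\sigma(H1_{\Delta^c})(Z_s)\,ds\le0.$$

But the $c_i$ are continuous, so $\Delta^c$ contains a nonempty open subset of the rectangle. With positive probability $Z$ spends positive time there before $\sigma$. This is a contradiction, so $O$ does not meet $\partial\Delta$.

On the other hand, $O$ meets $\Delta$ near time $T$, because $b_1(T)\le c_1(T)<c_2(T)\le b_2(T)$. By connectedness, $O\subseteq\Delta$. Taking $\sigma=T-t$ in (4.7), we obtain

$$0\le w(p)=-\mathsf E_p\int_0^{T-t}(H1_{\Delta\setminus D})(Z_s)\,ds.$$

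Recall that $H\ge0$ on $\Delta$, with strict inequality in its interior. If $\Delta\setminus D$ were nonempty, it would contain an interior point $p$ of $\Delta$, since $D$ is closed and $c_1<c_2$. At that point the right side would be negative. Hence $O\subseteq\Delta\subseteq D$. It follows that $t_0\ge t_*$ and, by continuity, that $c_i=b_i$ on $[t_0,T]$. $\square$

REMARK 4.2. For $\mu>0$, the case written out in [6], the proof consists of Section 2 and Steps 1, 4, 5 and 6. Section 3 and Step 3 serve only to establish the shape of the boundary for $\mu<0$.
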